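\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\Rr}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Pp}{\mathcal P}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\Ww}{\mathcal W}
\newcommand{\Gg}{\mathcal G}
\newcommand{\mm}{\mathfrak m_N}
\newcommand{\Wass}{\mathsf W_2}
\newcommand{\dQ}{d_{\mathcal Q}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
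\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\title{Sharp Propagation-of-Chaos Thresholds for Interacting
Diffusions on Expanders of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine for how long $N$ diffusions on the circle, interacting along the edges of a bounded-degree expander, are approximated by the infinite system on the local limit of the graph. The degree and the temperature stay fixed as $N\to\infty$, so the empirical measure is not Markov and has no McKean--Vlasov limit. For a general smooth even potential, under an explicit spectral condition, we construct a free energy that depends on the graphs only through their local limit. In the basin of a nonglobal minimum whose energy is shared by no other minimum, propagation-of-chaos modulo rotations holds for all local observables up to time $e^{N(D-\varepsilon)}$ and fails at all times beyond $e^{N(D+\varepsilon)}$, where $D$ is the depth of the well. In the basin of a unique global minimum it holds uniformly in time. On locally tree-like regular graphs the free energy is the Bethe functional, namely entropy plus an entropic optimal transport cost. For random $d$-regular graphs the spectral condition allows inverse temperatures of order $\sqrt d$, whereas phase transitions occur at order one. The results hold for individual graphs and for initial data that may depend on the graph, and they do not require finitely many critical orbits. The proofs replace path-space large deviations by a family of tilted Gibbs measures that satisfy uniform log-Sobolev inequalities and can be moved continuously across the barrier.
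\end{abstract}

\section{Introduction}

A limit theorem for a large particle system leaves open the question of how long the limit remains accurate. For mean-field diffusions on the circle, Banerjee \cite{Ban} recently answered this question on the exponential scale: near a nonglobal minimum of the free energy, the McKean--Vlasov approximation lasts for a time $e^{N(D+o(1))}$, where $D$ is a free-energy barrier. That analysis rests on all-to-all interaction, which makes the empirical measure a Markov process governed by the large deviation principle of Dawson and G\"artner \cite{DG}.

In many networks each particle has only a bounded number of neighbors. Neighbors then remain correlated as $N\to\infty$, and the limit is an infinite system of diffusions. On trees, its marginals solve the local-field equation of Lacker, Ramanan and Wu \cite{LRW2}. This limit is well understood on bounded time intervals. Here we find the exact exponential time scale on which it is valid for good expanders, and we compute the exponent when the graph is regular and locally a tree.

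\subsection{The model, the empirical field and the limiting dynamics}

Let $\T=\Rr/(2\pi\mathbb Z)$, with normalized Lebesgue measure $\lambda$. Given $\beta>0$ and a symmetric $N\times N$ matrix $P=P_N$, consider
\begin{equation}\label{eq:sde}
 \dd X^v_t=-\sum_{u}P_{vu}W'(X^v_t-X^u_t)\dd t+\sqrt{2\beta^{-1}}\dd B^v_t,
 \qquad 1\le v\le N,
\end{equation}
where the Brownian motions $B^v$ are independent of each other and of $X_0$. The potential is even and of class $C^4$. Subtracting a constant, we write
\[
 W(x)=-\sum_{k\ge1}a_k\cos(kx),\qquad w:=\sum_{k\ge1}|a_k|.
\]
We view $P_N$ as a weighted graph $G_N$ whose edges are its nonzero entries. The main example is the adjacency matrix of a $d$-regular graph divided by $d$. The following assumptions are in force throughout, with $\Delta$ and $\sigma$ independent of $N$.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item The entries of $P_N$ are nonnegative. Each row has sum at most $2$ and at most $\Delta$ nonzero entries.
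\item The weighted graph $G_N$, rooted at a uniform vertex, converges locally in law to a random rooted weighted graph $(\mathbb G,o)$.
\item The matrix $Q:=P_N-N^{-1}\mathbf 1\mathbf 1^{\mathsf T}$ has operator norm at most $\sigma$, and
\begin{equation}\label{eq:spectral}
 \kappa:=\beta\sigma w\le\tfrac15 .
\end{equation}
\end{enumerate}
For random $d$-regular graphs one can take $\sigma=2/\sqrt d$, and \eqref{eq:spectral} becomes $\beta w\le\sqrt d/10$.

The process \eqref{eq:sde} is reversible for the unnormalized Gibbs measure
\[
 \mm(\dd x):=e^{-\beta\mathcal H(x)}\lambda^{\otimes N}(\dd x),
 \qquad
 \mathcal H(x):=\frac12\sum_{u,v}P_{uv}W(x_u-x_v).
\]
We write $\pi_N$ for its normalization.

Let $\Gg$ be the space of isomorphism classes of connected rooted graphs with degrees at most $\Delta$, edge weights in $[0,2]$ and vertex marks in $\T$. It is compact in the local topology. The \emph{empirical measure} and the \emph{empirical field} of $x\in\T^N$ are
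\[
 \mu^N:=\frac1N\sum_v\delta_{x_v}\in\Pp(\T),
 \qquad
 L^N:=\frac1N\sum_v\delta_{(G_N,v,x)}\in\Pp(\Gg),
\]
where only the component of the root $v$ is retained. Their values at $X_t$ are denoted by $\mu^N_t$ and $L^N_t$. Thus $L^N_t$ records the statistics of all finite neighborhoods, and $\mu^N_t$ is its root marginal.

Distances in $\Pp(\T)$ are measured in the Wasserstein metric $\Wass$. Let $R_\theta$ denote the rotation of all marks by $\theta$. Fix a rotation-invariant metric $\mathsf d$ for weak convergence on $\Pp(\Gg)$ that dominates the $\Wass$ distance between root marginals. As in \cite{Ban}, we compare states modulo rotations, using
\[
 \dQ(\eta,\eta'):=\min_{\theta\in\T}\mathsf d(\eta,R_\theta\eta').
\]

Our only assumption on the initial configuration is
\begin{equation}\label{eq:initial}
 L^N_0\xrightarrow{\mathbb P}\eta_0
 \quad\text{for a deterministic }\eta_0\in\Pp(\Gg).
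\end{equation}
This covers i.i.d.\ initial positions, and also allows deterministic configurations chosen with knowledge of the graph. Sample a marked graph from $\eta_0$ and run \eqref{eq:sde} on it, with the marks as initial positions. Let $\eta_t\in\Pp(\Gg)$ be the law of the resulting marked graph at time $t$, and let $\mu_t$ be its root marginal. For fixed $t$ one has $L^N_t\to\eta_t$ in probability \cite{ORS,LRW1}; see also Lemma~\ref{lem:finite-time}. This is the form that propagation-of-chaos takes on sparse graphs.

\subsection{Related work and comparison}

\paragraph{Mean-field metastability.}
For quadratic interactions, Bashiri and Menz \cite{BM} estimate transition times and Monmarch\'e \cite{Mon} proves propagation-of-chaos on exponentially long horizons. Chan-Ashing and Cormier \cite{CC} prove exponentially long confinement near linearly stable equilibria, without reversibility. The matching exponents for general $W$ on the circle are due to Banerjee \cite{Ban}, assuming finitely many critical orbits. Coppini \cite{Cop} treats the Kuramoto model on graphs up to times $e^{o(N)}$, in a regime where the limit is still the McKean--Vlasov equation.

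\paragraph{Diffusions on sparse graphs.}
The finite-time theory is due to Oliveira, Reis and Stolerman \cite{ORS} and to Lacker, Ramanan and Wu \cite{LRW1,LRW2}. Lacker and Zhang \cite{LZ} study stationary solutions on regular trees. Hu and Ramanan \cite{HR} prove an H-theorem for a Markovian variant of the local-field equation. These last two works concern limiting equations, and do not determine how long a finite system follows them.

\paragraph{Spin systems.}
For the Ising model on random regular graphs, exponential metastability has been proved in the zero-temperature limit \cite{Dom} and at fixed temperature \cite{CHK}; the latter paper finds the exact exponent for the annealed model. Gheissari, Perkins and Yap \cite{GPY} identify the quenched rate function of the magnetization up to the reconstruction threshold. The Bethe prediction for transition rates is examined numerically in \cite{CRZ}. An exact metastable exponent for spherical spiked matrix models is obtained in \cite{GGY}. The closest static result to ours is that of Montanari and Ren \cite{MR}. They prove locality of the free energy for Ising models under a spectral condition, and apply it to ferromagnets with constrained magnetization. Theorem~\ref{thm:free-energy} below is a counterpart for general potentials, with the whole empirical measure as the constraint.

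Splitting an interaction into a low-rank part and a part of small operator norm is an established method for sampling and for functional inequalities \cite{KLR,BBD}. Our Proposition~\ref{prop:lsi} follows the Gaussian decomposition of Bauerschmidt and Bodineau \cite{BB}, in the entropy-factorization form developed in \cite{CE,CCP}.

\paragraph{Comparison with our work.}
The main contribution here is dynamical. We know of no earlier sharp time threshold for the local weak approximation of interacting diffusions at bounded degree in the presence of several phases. The threshold cannot be obtained by perturbing \cite{Ban}. At fixed degree the free energy differs from the mean-field one at order $1/d$, and such a difference is multiplied by $N$ in the exponent. The proof in \cite{Ban} also needs a path-space large deviation principle, which we do not have on a given sparse graph. Our argument does not use one.

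\section{Main Results}

Set $\Ww(\mu):=\frac12\iint W(x-y)\,\mu(\dd x)\mu(\dd y)$. We include the factor $\beta$ in all free energies. In this normalization the McKean--Vlasov free energy is
\[
 \F_\infty(\mu):=\Ent(\mu\mid\lambda)+\beta\Ww(\mu).
\]

\subsection{The free energy of a sparse graph}

\begin{theorem}[Locality and the Bethe formula]\label{thm:free-energy}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a lower semicontinuous, rotation-invariant function $\F:\Pp(\T)\to\Rr\cup\{+\infty\}$ such that, for every Borel set $A\subset\Pp(\T)$,
\[
 -\inf_{A^\circ}\F\le\liminf_{N\to\infty}\frac1N\log\mm(\mu^N\in A)
 \le\limsup_{N\to\infty}\frac1N\log\mm(\mu^N\in A)\le-\inf_{\overline A}\F .
\]
It is determined by $W$, $\beta$ and the law of $(\mathbb G,o)$.
\item Suppose that $d\cdot P_N$ is the adjacency matrix of a simple $d$-regular graph, $d\ge3$, and that $\mathbb G$ is the $d$-regular tree. Then $\F=\F_d$, where
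\begin{equation}\label{eq:bethe}
 \F_d(\mu):=\Ent(\mu\mid\lambda)+\frac12\min_{\gamma\in\Pi(\mu,\mu)}
 \Bigl\{\beta\int W(x-y)\,\gamma(\dd x,\dd y)+d\,\Ent(\gamma\mid\mu\otimes\mu)\Bigr\}
\end{equation}
and $\Pi(\mu,\mu)$ is the set of couplings of $\mu$ with itself.
\end{enumerate}
\end{theorem}

\subsection{Metastability and tunnelling}

A rotation orbit $\M\subset\Pp(\T)$ is a \emph{strict local-minimum orbit} if $f:=\F(\M)$ is finite and $\F>f$ on $\mathcal U\setminus\M$ for some neighborhood $\mathcal U$ of $\M$. The \emph{height} of a continuous path in $\Pp(\T)$ is the supremum of $\F$ along it. Let $\mathsf H(\M,A)$ be the infimum of the heights of paths from $\M$ to $A$, with $\inf\varnothing=\infty$. Define
\begin{equation}\label{eq:depths}
 \mathcal L:=\{\F<f\},\qquad
 D:=\mathsf H(\M,\mathcal L)-f,\qquad
 D^{\le}:=\mathsf H\bigl(\M,\{\F\le f\}\setminus\M\bigr)-f .
\end{equation}
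Lemma~\ref{lem:landscape} shows that $0<D^{\le}\le D$, and that
\[
 D^{\le}=D\quad\text{unless a local minimum outside $\M$ has energy exactly $f$.}
\]
The same two depths appear in the mean-field case \cite[Remark~2.4]{Ban}.

We say that $\eta_0$ lies in the \emph{basin} of $\M$ if
\begin{equation}\label{eq:basin}
 \liminf_{t\to\infty}\dist(\mu_t,\M)=0 .
\end{equation}
This condition involves only the one-particle marginal of the limit. It is verified for large classes of initial data in Section~\ref{sec:applications}.

\begin{theorem}[The sharp metastable window]\label{thm:window}
Let $\M$ be a strict local-minimum orbit that is not a global minimum, and assume \eqref{eq:initial} and \eqref{eq:basin}. There is $\eta_*\in\Pp(\Gg)$ with root marginal in $\M$, determined by $\M$ up to rotation, such that $\dQ(\eta_t,\eta_*)\to0$ as $t\to\infty$. Moreover, for $0<\varepsilon<D^{\le}$ the following hold as $N\to\infty$.
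\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $r>0$,
$\displaystyle\sup_{N\le t\le e^{N(D^{\le}-\varepsilon)}}\mathbb P\bigl(\dQ(L^N_t,\eta_*)\ge r\bigr)\longrightarrow0$.
\item For every $r>0$,
$\displaystyle\sup_{t\ge e^{N(D+\varepsilon)}}\mathbb P\bigl(\dist(\mu^N_t,\mathcal L)\ge r\bigr)\longrightarrow0$.
\item Let $\tau^N_r:=\inf\{t\ge N:\dist(\mu^N_t,\mathcal L)\le r\}$. For every sufficiently small $r>0$,
\[
 \mathbb P\bigl(e^{N(D-\varepsilon)}\le\tau^N_r\le e^{N(D+\varepsilon)}\bigr)\longrightarrow1 .
\]
\end{enumerate}
\end{theorem}

The restriction $t\ge N$ serves only to discard the initial transient.

\subsection{Propagation-of-chaos}

The next theorem is our main result.

\begin{theorem}[The sharp threshold for propagation-of-chaos]\label{thm:poc}
Under the hypotheses of Theorem~\ref{thm:window}, there is $\delta_0>0$ such that, for every $0<\varepsilon<D^{\le}$,
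\begin{align}
 &\sup_{0\le t\le e^{N(D^{\le}-\varepsilon)}}\mathbb E\,\dQ(L^N_t,\eta_t)\longrightarrow0,\label{eq:before}\\
 &\sup_{t\ge e^{N(D+\varepsilon)}}\mathbb P\Bigl(\min_{\theta}\Wass(\mu^N_t,R_\theta\mu_t)\le\delta_0\Bigr)\longrightarrow0.\label{eq:after}
\end{align}
\end{theorem}

Thus, when $D^{\le}=D$, all local statistics follow the infinite system before the time scale $e^{ND}$, and even the one-particle statistics fail to follow it afterwards. By Theorem~\ref{thm:free-energy}, the exponent is the same for all graph sequences satisfying (G1)--(G3) with a given local limit.

\begin{theorem}[Uniform-in-time propagation-of-chaos in the global basin]\label{thm:global}
Suppose that the global minimizers of $\F$ form a single orbit $\M$, and assume \eqref{eq:initial} and \eqref{eq:basin}. Then
\[
 \sup_{t\ge0}\mathbb E\,\dQ(L^N_t,\eta_t)\longrightarrow0 .
\]
\end{theorem}

\begin{remark}[Scope]
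Some expansion is needed for the exponent to be local. Two disjoint copies of $G_N$ have $2N$ vertices and the same local limit as $G_N$, yet each copy tunnels on the scale $e^{ND}$. The constant in \eqref{eq:spectral} is not optimized. For given $W$ and $\beta$, this condition requires the degree to exceed a fixed constant, so we do not cover small degrees or $\beta w\gg\sqrt d$. We make no assertion at the critical scale itself.
\end{remark}

\subsection{Outline of the proofs}

\paragraph{Tilted measures.}
We remove the mean-field part $N\Ww(\mu^N)$ from $\mathcal H$ and replace it by an external field $h$. The resulting Gibbs measure $\nu_h$ keeps the correlations between neighbors, but satisfies a log-Sobolev inequality uniformly in $N$. Its own Langevin dynamics therefore approximates it in bounded time, and this gives locality. On trees, a contraction estimate for belief propagation identifies its edge marginals and leads to \eqref{eq:bethe}.

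\paragraph{Crossing the barrier.}
The lower bound on the lifetime is a bottleneck estimate. For the upper bound one must exclude further barriers that the empirical measure does not see. We lift a nearly optimal path in $\Pp(\T)$ to a path of fields $h_s$. Let $u(x)$ be the probability of being in the well at time $t$, starting from $x$. For $t\ge e^{N(D+\varepsilon)}$ the Dirichlet energy of $u$ is so small that $u$ is almost constant under every $\nu_{h_s}$. Its mean is then almost the same at both ends of the path. At the lower end this mean is exponentially small, by reversibility.

\paragraph{Entering the well.}
The entropy dissipated after time one is $O(N)$. Hence there is a bounded time at which the Fisher information per particle is small and $\mu^N_t$ is near $\M$. The log-Sobolev inequality shows that the law of the whole configuration then has small entropy per particle relative to some $\nu_h$. This transfers the exponential estimates to arbitrary initial data in the basin.

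\section{Applications and explicit examples}\label{sec:applications}

\subsection{Admissible graphs}

Random $d$-regular graphs converge locally to the tree, and by Friedman's theorem \cite{Fri} they satisfy $\|Q\|\le2/\sqrt d$ with probability tending to one. The same bound holds for nonbipartite Ramanujan graphs. An Erd\H os--R\'enyi graph of mean degree $d$ satisfies (G1) and (G2), with weights $1/d$ and $\sigma=O(d^{-1/2})$, once the edges at vertices of degree above $2d$ are deleted \cite{LLV}. Finally, take any locally convergent sequence of regular expanders, and let $P_N$ be a large fixed power of its lazy random walk matrix. Then (G1)--(G3) hold, although the limit is not a tree.

For random graphs, our conclusions hold conditionally on the graph, in probability. This follows by passing to almost surely convergent subsequences.

\subsection{Mean-field wells persist at bounded degree}

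For $\phi$ in the space $C_0(\T)$ of continuous mean-zero functions, let $m_\phi$ be the probability measure proportional to $e^\phi\lambda$. The critical points of $\F_\infty$ correspond to the fixed points of $\Psi_\infty(\phi):=-\beta W*m_\phi$. Call the orbit of $m_{\phi_*}$ \emph{nondegenerate} if the kernel of $\mathrm{Id}-D\Psi_\infty(\phi_*)$ consists only of the multiples of the rotation mode $\phi_*'$.

\begin{corollary}[Sharp thresholds on random regular graphs]\label{cor:persist}
Suppose that $\F_\infty$ has finitely many critical orbits and that its local-minimum orbits have distinct energies. Let $\M_\infty$ be a nondegenerate nonglobal local-minimum orbit, with depth $D_\infty$ as in \cite[Theorem~2.3]{Ban}. Let $\mu_0$ be attracted to $\M_\infty$ by the McKean--Vlasov flow. There is $d_0=d_0(W,\beta,\mu_0)$ with the following property.

For each fixed $d\ge d_0$, the functional $\F_d$ has a strict nonglobal local-minimum orbit $\M_d$ near $\M_\infty$. Its two depths coincide, and their common value $D_d$ satisfies
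\[
 |D_d-D_\infty|\le\frac{\beta^2w^2}{4d}.
\]
On random $d$-regular graphs, all initial data satisfying \eqref{eq:initial} with root marginal $\mu_0$ lie in the basin of $\M_d$. In particular, \eqref{eq:before} and \eqref{eq:after} hold with the common exponent $D_d$.
\end{corollary}

\subsection{The supercooled uniform phase and noisy transformers}

Assume $a_1>0$ and $\sum_kk^4|a_k|<\infty$. Let $\beta_*:=2/\max_ka_k$ be the mean-field linear-stability threshold of $\lambda$, and let $\beta_c:=\inf\{\beta:\min\F_\infty<0\}$. For the uniform phase, no hypothesis on the other critical points is needed.

\begin{corollary}[Lifetime of the uniform phase]\label{cor:uniform}
Suppose $\beta_c<\beta_*$, and let $J\subset(\beta_c,\beta_*)$ be a compact interval. There is $d_0$ such that the following holds for every $d\ge d_0$ and all but countably many $\beta\in J$. The measure $\lambda$ is a strict nonglobal local minimum of $\F_d$, with $0<D^{\le}=D<\infty$. On random $d$-regular graphs with i.i.d.\ uniform initial positions, Theorems~\ref{thm:window} and~\ref{thm:poc} hold with this exponent.
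\end{corollary}

The inequality $\beta_c<\beta_*$ holds when $a_k<a_1$ for all $k\ge2$ and $a_2>a_1/2$; see \cite[Remark~3.3]{Ban}. This includes the noisy transformer potential $-\alpha^{-1}e^{\alpha\cos x}$ whenever the modified Bessel functions satisfy $I_2(\alpha)>I_1(\alpha)/2$.

Sections~\ref{sec:lsi}--\ref{sec:bethe} construct the tilted measures and prove Theorem~\ref{thm:free-energy}. Section~\ref{sec:phase} contains the exponential estimates for the dynamics. Section~\ref{sec:poc} proves Theorems~\ref{thm:window}--\ref{thm:global}, and Section~\ref{sec:app-proofs} proves the two corollaries.

\section{Tilted measures and a uniform log-Sobolev inequality}\label{sec:lsi}

Replacing $W$ by $\beta W$ and rescaling time by a constant, we take $\beta=1$ from now on, except in the proof of Corollary~\ref{cor:uniform}. The generator is then $\sum_v(\partial_v^2-\partial_v\mathcal H\,\partial_v)$, and $\kappa=\sigma w$. Positive constants $c,C$ do not depend on $N$, and estimates are asserted for all sufficiently large $N$. We write $\|\cdot\|_1$ for the total mass norm of a signed measure, and
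\[
 I(\rho\mid\nu):=\int\Bigl|\nabla\log\frac{\dd\rho}{\dd\nu}\Bigr|^2\dd\rho .
\]

Let $\HH$ be the real Sobolev space $H^3(\T)$. It embeds in $C^2(\T)$ and contains $W*\mu$ for every $\mu\in\Pp(\T)$. Its dual norm metrizes weak convergence on $\Pp(\T)$. Set
\[
 \mathcal H^Q(x):=\frac12\sum_{u,v}Q_{uv}W(x_u-x_v)=\mathcal H(x)-N\Ww(\mu^N).
\]
For $h\in\HH$ define the probability measure
\[
 \nu_h(\dd x):=\exp\Bigl\{-\mathcal H^Q(x)+\sum_vh(x_v)-Np_N(h)\Bigr\}\lambda^{\otimes N}(\dd x),
\]
where $p_N(h)$ is the normalizing constant. Then
\begin{equation}\label{eq:density}
 \frac1N\log\frac{\dd\nu_h}{\dd\mm}=\ip{h}{\mu^N}+\Ww(\mu^N)-p_N(h).
\end{equation}
We also use the map $\Phi(x):=(\sqrt{|a_k|}\cos kx,\sqrt{|a_k|}\sin kx)_{k\ge1}\in\ell^2$. For a diagonal operator $S$ with entries $\pm1$,
\begin{equation}\label{eq:features}
 -W(x-y)=\ip{\Phi(x)}{S\Phi(y)},\qquad |\Phi(x)|^2=w .
\end{equation}

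\begin{proposition}[Uniform log-Sobolev inequality]\label{prop:lsi}
For $h$ in a bounded subset of $\HH$ and every probability measure $\rho$ on $\T^N$,
\[
 \Ent(\rho\mid\nu_h)\le C\,I(\rho\mid\nu_h).
\]
\end{proposition}

\begin{proof}
We may assume that $\rho$ has a smooth positive density. We may also assume that $W$ is a trigonometric polynomial. Indeed, truncating the Fourier series does not increase $w$, and the truncated Hamiltonians converge uniformly for fixed $N$.

Write $\nu=\nu_h$, $\mathbf\Phi(x)=(\Phi(x_v))_v$ and $M=(Q\otimes S+\sigma\,\mathrm{Id})^{1/2}$. Then $\|M\|^2\le2\sigma$, and by \eqref{eq:features},
\[
 -\mathcal H^Q=\tfrac12|M\mathbf\Phi|^2-\tfrac12\kappa N .
\]
Let $Y=M\mathbf\Phi(X)+Z$, with $Z$ an independent standard Gaussian vector. When $X\sim\nu$, let $\hat\nu$ be the law of $Y$ and $\nu^y$ the conditional law of $X$ given $Y=y$. Define $\hat\rho$ and $\rho^y$ in the same way. The quadratic terms cancel in Bayes' formula, so $\nu^y$ is the product measure
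\[
 \nu^y(\dd x)=z(y)^{-1}\exp\Bigl\{\ip{My}{\mathbf\Phi(x)}+\sum_vh(x_v)\Bigr\}\lambda^{\otimes N}(\dd x),
\]
and $\hat\nu$ has density proportional to $z(y)e^{-|y|^2/2}$. The Hessian of $\log z$ is $M\operatorname{Cov}_{\nu^y}(\mathbf\Phi)M\le2\kappa\,\mathrm{Id}$, because the covariance is block diagonal with blocks of norm at most $w$. The Bakry--\'Emery criterion gives
\[
 \Ent(\hat\rho\mid\hat\nu)\le\frac1{2(1-2\kappa)}I(\hat\rho\mid\hat\nu).
\]
Put $E:=\int\Ent(\rho^y\mid\nu^y)\,\hat\rho(\dd y)$. We have $\nabla\log(\dd\hat\rho/\dd\hat\nu)(y)=M\int\mathbf\Phi\dd(\rho^y-\nu^y)$. Apply Pinsker's inequality at each site, and then superadditivity of entropy relative to a product measure. This gives $I(\hat\rho\mid\hat\nu)\le2\sigma\cdot2w\,E=4\kappa E$. By the chain rule,
\[
 \Ent(\rho\mid\nu)=\Ent(\hat\rho\mid\hat\nu)+E\le\frac E{1-2\kappa}.
\]
Tensorization for the product measures $\nu^y$ gives the first inequality in
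\[
 E\le\sum_v\mathbb E\Ent\bigl(\rho(\cdot\mid X_{-v},Y)\bigm|\nu(\cdot\mid X_{-v},Y)\bigr)
 \le\sum_v\mathbb E\Ent\bigl(\rho(\cdot\mid X_{-v})\bigm|\nu(\cdot\mid X_{-v})\bigr).
\]
Here $X\sim\rho$, and the conditional laws are those of $X_v$ given the other coordinates $X_{-v}$. The second inequality is the chain rule for $(X_v,Y)$ given $X_{-v}$, since the channel from $X$ to $Y$ is the same under both laws.

Finally, $\sum_u|Q_{uv}|\le3$. Hence the log-density of $\nu(\cdot\mid X_{-v})$ has oscillation at most $2\|h\|_\infty+6w$. By the Holley--Stroock perturbation principle, these measures on $\T$ satisfy a common log-Sobolev inequality. Summing over $v$ completes the proof.
\end{proof}

We use three standard consequences \cite[Chapter~5]{BGL}. If $F$ is $\ell$-Lipschitz for the Euclidean metric on $\T^N$, then
\begin{gather}
 \Var_{\nu_h}(F)\le C\int|\nabla F|^2\dd\nu_h,\label{eq:poincare}\\
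 \nu_h\bigl(|F-\nu_h(F)|\ge r\bigr)\le2e^{-cr^2/\ell^2},\label{eq:herbst}\\
 |\rho(F)-\nu_h(F)|\le C\ell\sqrt{\Ent(\rho\mid\nu_h)}.\label{eq:transport}
\end{gather}

\section{Locality of the free energy}\label{sec:locality}

A \emph{test function} is a continuous function $\varphi$ on $\Gg$ that depends only on a ball of fixed radius around the root and is Lipschitz in the marks. Test functions are dense in $C(\Gg)$. Since the degrees are bounded, $x\mapsto\ip{\varphi}{L^N}$ is $C_\varphi N^{-1/2}$-Lipschitz.

\subsection{Finite-time approximation}

\begin{lemma}[Finite-time approximation]\label{lem:finite-time}
Under \eqref{eq:initial}, $\sup_{t\le T}\mathbb E\,\mathsf d(L^N_t,\eta_t)\to0$ for every $T<\infty$. For the Langevin diffusion of $\nu_h$ with the same initial data, the empirical field at each fixed time also converges in probability. Its limit is deterministic and depends only on $W$, $h$, $\eta_0$ and the time.
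\end{lemma}

\begin{proof}
The second diffusion is obtained by adding $(W'*\mu^N+h')(x_v)$ to the drift of each coordinate. In both cases the drift has bounded coordinates and is Lipschitz in the Euclidean norm, uniformly in $N$. By Gronwall's inequality, the Euler scheme $\hat X$ with step $\delta$ satisfies $N^{-1}\mathbb E|X_t-\hat X_t|^2\le C_T\delta$ for $t\le T$.

Suppose that the empirical field of the scheme converges to a deterministic limit at some step. Replacing $\mu^N$ by its limit in the drift changes all coordinates at the next step by $o(1)$, in probability. After this replacement, the new mark at $v$ is a continuous function of the old marked neighborhood of $v$ and of an independent Gaussian variable. For a test function $\varphi$, the new value of $\ip{\varphi}{L^N}$ therefore has conditional variance $O(1/N)$. Its conditional mean is the integral of a fixed continuous function against the old empirical field. By induction, the empirical field converges at every step, and the limit is computed from $\eta_0$ alone.

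Letting $\delta\to0$ proves convergence at fixed times. For \eqref{eq:sde}, the limit of the scheme is the Euler scheme on $\mathbb G$. The latter converges to the infinite system by the same Gronwall estimate, with a supremum over vertices in place of the average. Uniformity on $[0,T]$ follows from $N^{-1}\mathbb E|X_t-X_s|^2\le C|t-s|$ for $|t-s|\le1$.
\end{proof}

\subsection{Limits of the tilted measures}

\begin{proposition}[Local limits]\label{prop:limits}
There are a continuous map $h\mapsto\eta[h]$ from $\HH$ to $\Pp(\Gg)$ and a convex $C^1$ function $p$ on $\HH$, both determined by $W$ and the law of $(\mathbb G,o)$, with the following properties. The derivative $Dp(h)$ is the root marginal $\mu[h]$ of $\eta[h]$. For every compact $\mathcal A\subset\HH$ and every $r>0$, we have $p_N\to p$ uniformly on $\mathcal A$, and
\begin{equation}\label{eq:concentration}
 \sup_{h\in\mathcal A}\nu_h\bigl(\mathsf d(L^N,\eta[h])\ge r\bigr)\le e^{-cN}.
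\end{equation}
\end{proposition}

\begin{proof}
Start the Langevin diffusion of $\nu_h$ from $\lambda^{\otimes N}$, and let $\rho_t$ be its law. Proposition~\ref{prop:lsi} gives $\Ent(\rho_t\mid\nu_h)\le CNe^{-ct}$. For $F=\ip{\varphi}{L^N}$ with $\varphi$ a test function, \eqref{eq:transport} gives
\[
 |\rho_t(F)-\nu_h(F)|\le Ce^{-ct/2}.
\]
By (G2), the initial empirical field converges to the law of $(\mathbb G,o)$ with i.i.d.\ uniform marks. By Lemma~\ref{lem:finite-time}, $\rho_t(F)$ converges for fixed $t$ to a limit determined by this law. Letting $t\to\infty$ shows the same for $\nu_h(F)$. Since $\Pp(\Gg)$ is compact, these limits define a measure $\eta[h]$.

For $g\in\HH$,
\begin{equation}\label{eq:covariance}
 \frac{\dd}{\dd s}\nu_{h+sg}(F)=\operatorname{Cov}_{\nu_{h+sg}}\Bigl(F,\sum_vg(x_v)\Bigr).
\end{equation}
By \eqref{eq:poincare}, the maps $h\mapsto\nu_h(F)$ are therefore Lipschitz on bounded sets, uniformly in $N$. Thus $\eta[\cdot]$ is continuous and the convergence is uniform on $\mathcal A$. Applying \eqref{eq:herbst} to finitely many test functions gives \eqref{eq:concentration}.

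Now replace $W$ by $sW$, for $0\le s\le1$, and denote the tilted measure by $\nu_{s,h}$. Then
\[
 p_N(h)=\log\int e^h\dd\lambda-\int_0^1\nu_{s,h}(N^{-1}\mathcal H^Q)\dd s .
\]
Since $N^{-1}\mathcal H^Q$ is a fixed continuous function of $L^N$, the right-hand side converges by dominated convergence. The functions $p_N$ are convex and $1$-Lipschitz for the supremum norm, so the limit is convex and the convergence is uniform on $\mathcal A$. Finally, passing to the limit in the corresponding identity for $p_N$ gives $p(h+g)-p(h)=\int_0^1\ip{g}{\mu[h+sg]}\dd s$.
\end{proof}

We can now define the free energy:
\begin{equation}\label{eq:F}
 \F(\mu):=p^*(\mu)+\Ww(\mu),\qquad
 p^*(\mu):=\sup_{h\in\HH}\bigl\{\ip h\mu-p(h)\bigr\}.
\end{equation}
The function $p^*$ is convex, lower semicontinuous and rotation invariant. Since $Dp(h)=\mu[h]$, we have $p^*(\mu[h])=\ip{h}{\mu[h]}-p(h)$. In particular, $h\mapsto\F(\mu[h])$ is continuous.

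By \eqref{eq:density}, for every compact $\mathcal A\subset\HH$, every $\delta>0$ and all sufficiently small $r>0$,
\begin{equation}\label{eq:comparison}
 \Bigl|\frac1N\log\frac{\dd\nu_h}{\dd\mm}-\F(\mu[h])\Bigr|\le\delta
 \quad\text{on }\{\Wass(\mu^N,\mu[h])\le r\},\qquad h\in\mathcal A .
\end{equation}
Combining this with \eqref{eq:concentration}, every bounded measurable $F\ge0$ satisfies
\begin{equation}\label{eq:domination}
 \nu_h(F)\le e^{N(\F(\mu[h])+\delta)}\int_{\{\Wass(\mu^N,\mu[h])\le r\}}F\dd\mm+e^{-cN}\|F\|_\infty,
 \qquad h\in\mathcal A,
\end{equation}
where $c$ depends on $r$ and $\mathcal A$ but not on $F$.

\subsection{Lifting measures to fields}

\begin{lemma}[Continuous lifting]\label{lem:lifting}
Let $h_0\in\HH$, $\ell<\infty$ and $\delta>0$. There is a continuous map $\Theta:\Pp(\T)\to\HH$ with $\Theta(\mu[h_0])=h_0$ such that, whenever $\F(\mu)\le\ell$,
\[
 \Wass\bigl(\mu[\Theta(\mu)],\mu\bigr)\le\delta,\qquad
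 \F\bigl(\mu[\Theta(\mu)]\bigr)\le\F(\mu)+\delta .
\]
\end{lemma}

\begin{proof}
For $\alpha>0$, let $\Theta(\mu)$ be the maximizer of the strongly concave function
\[
 h\longmapsto\ip h\mu-p(h)-\frac\alpha2\|h-h_0\|_\HH^2 .
\]
This map is $\alpha^{-1}$-Lipschitz for the dual norm, and it sends $\mu[h_0]$ to $h_0$. Write $h=\Theta(\mu)$. The first-order condition is
\begin{equation}\label{eq:first-order}
 \ip{g}{\mu-\mu[h]}=\alpha\,(h-h_0,g)_\HH,\qquad g\in\HH .
\end{equation}
Comparing the values at $h$ and $h_0$ gives $\frac\alpha2\|h-h_0\|^2_\HH\le p^*(\mu)-\ip{h_0}\mu+p(h_0)$, which is bounded on $\{\F\le\ell\}$. Hence $\|\mu-\mu[h]\|_{\HH'}\le C\sqrt\alpha$ on this set. Taking $g=h-h_0$ in \eqref{eq:first-order} gives $\ip{h-h_0}{\mu-\mu[h]}\ge0$. Therefore
\[
 p^*(\mu[h])=\ip h\mu-p(h)-\ip h{\mu-\mu[h]}
 \le p^*(\mu)-\ip{h_0}{\mu-\mu[h]}\le p^*(\mu)+C\sqrt\alpha .
\]
Since $\Ww$ is uniformly continuous, a small enough $\alpha$ has the required properties.
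\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free-energy}\textup{(i)}]
If $a<\F(\mu)$, choose $h$ with $\ip h\mu+\Ww(\mu)-p(h)>a$. By \eqref{eq:density}, some neighborhood $O$ of $\mu$ satisfies $\mm(\mu^N\in O)\le e^{-Na}$. Compactness gives the upper bound.

For the lower bound, let $\mu\in A^\circ$ have finite free energy. Lemma~\ref{lem:lifting} provides $h$ with $\mu[h]\in A^\circ$ and $\F(\mu[h])\le\F(\mu)+\delta$. By \eqref{eq:comparison} and \eqref{eq:concentration}, $\mm(\mu^N\in A)\ge\frac12e^{-N(\F(\mu)+2\delta)}$. Locality follows from Proposition~\ref{prop:limits}.
\end{proof}

\section{The Bethe formula}\label{sec:bethe}

In this section the graphs are as in Theorem~\ref{thm:free-energy}(ii). Put $K:=e^{-W/d}$ and $\epsilon:=w/d$. Since $N\sigma^2\ge\operatorname{Tr}Q^2=N/d-1$ for arbitrarily large $N$, we have $\sigma^2\ge1/d$. Thus
\begin{equation}\label{eq:epsilon}
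 d\epsilon^2\le\kappa^2,\qquad \epsilon\le\kappa/\sqrt3<\tfrac18,\qquad e^{2\epsilon}-1\le3\epsilon .
\end{equation}
For $\alpha,\zeta\in\Pp(\T)$, let $T(\alpha,\zeta)$ be the probability measure proportional to $(K*\zeta)\alpha$. A \emph{cavity solution} for $h\in\HH$ is a probability measure $m$ such that
\begin{equation}\label{eq:cavity}
 m\propto e^{h+W*T(m,m)}(K*m)^{d-1}\lambda .
\end{equation}
One exists by the Schauder--Tychonoff theorem. Let $\gamma_m$ be the probability measure proportional to $K(x-y)\,m(\dd x)m(\dd y)$. Both of its marginals equal $T(m,m)$.

\begin{lemma}[Edge marginals]\label{lem:edge}
If $m$ is a cavity solution for $h$, then under $\eta[h]$ the marks of the root and of a uniformly chosen neighbor have joint law $\gamma_m$. In particular, $\mu[h]=T(m,m)$.
\end{lemma}

\begin{proof}
\emph{Step 1: Elementary estimates.}
Write $[g]$ for half the oscillation of $g$. Differentiating along the exponential interpolation between two equivalent probability measures gives
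\begin{equation}\label{eq:osc}
 \|\alpha'-\alpha\|_1\le[\log(\dd\alpha'/\dd\alpha)] .
\end{equation}
We claim that for all probability measures $\alpha,\alpha',\zeta,\zeta'$,
\begin{align}
 \bigl\|\log K*\alpha'-\log K*\alpha+d^{-1}W*(\alpha'-\alpha)\bigr\|_\infty&\le3\epsilon^2\|\alpha'-\alpha\|_1,\label{eq:linearize}\\
 \|\log K*\alpha'-\log K*\alpha\|_\infty&\le2\epsilon\|\alpha'-\alpha\|_1,\label{eq:one-edge}\\
 \|T(\alpha',\zeta')-T(\alpha,\zeta)-(\alpha'-\alpha)\|_1&\le6\epsilon\|\alpha'-\alpha\|_1+2\epsilon\|\zeta'-\zeta\|_1.\label{eq:T}
\end{align}
Let $\alpha_s=(1-s)\alpha+s\alpha'$. At a point $x$, the expression in \eqref{eq:linearize} equals
\[
 \int_0^1\!\!\int\Bigl(\frac{e^{-t(y)}}{K*\alpha_s(x)}+t(y)\Bigr)(\alpha'-\alpha)(\dd y)\dd s,
 \qquad t(y):=\frac{W(x-y)}d\in[-\epsilon,\epsilon].
\]
The derivative of the integrand in $t$ is at most $e^{2\epsilon}-1$ in absolute value. Subtracting its value at $t=0$ proves \eqref{eq:linearize}, and \eqref{eq:one-edge} follows.

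In \eqref{eq:T}, the effect of changing $\zeta$ is bounded by \eqref{eq:osc} and \eqref{eq:one-edge}. For the change in $\alpha$, put $k_s=K*\zeta/\ip{K*\zeta}{\alpha_s}$, so that $|k_s-1|\le3\epsilon$. Then
\[
 \partial_s\bigl(T(\alpha_s,\zeta)-\alpha_s\bigr)=(k_s-1)(\alpha'-\alpha)-\ip{k_s-1}{\alpha'-\alpha}\,k_s\alpha_s,
\]
which has norm at most $6\epsilon\|\alpha'-\alpha\|_1$.

\medskip\noindent
\emph{Step 2: Conditional laws.}
Set $\mu=T(m,m)$, $\bar\mu=\mu[h]$ and $g=h+W*\bar\mu$. Changing the marks in a set $\Lambda$ of bounded size moves $\mu^N$ by $O(1/N)$ in total variation. Under $\nu_h$, the conditional density of these marks is therefore, up to a factor $1+O(1/N)$, proportional to
\[
 \prod_{\{u,v\}\text{ an edge meeting }\Lambda}K(x_u-x_v)\prod_{v\in\Lambda}e^{(h+W*\mu^N)(x_v)} .
\]
Since $\mu^N\to\bar\mu$, averaging over the root and passing to the limit shows that $\eta[h]$ is a Gibbs measure on the tree, with edge kernel $K$ and field $g$.

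On any marked $d$-regular graph, define probability measures by $m^0_{u\to v}=\delta_{x_u}$ and
\[
 m^{R+1}_{v\to v'}\propto e^g\prod_{u\sim v,\ u\ne v'}(K*m^R_{u\to v})\,\lambda,
 \qquad
 \xi^{R+1}_v\propto e^g\prod_{u\sim v}(K*m^R_{u\to v})\,\lambda .
\]
For $R\ge1$ these are continuous local functions of the marks, and
\begin{equation}\label{eq:belief}
 \xi^R_u=T(m^R_{u\to v},m^{R-1}_{v\to u}),\qquad v\sim u .
\end{equation}
Under $\eta[h]$, the measure $\xi^R_o$ is the conditional law of $x_o$ given the marks at distance at least $R$. Its mean is therefore $\bar\mu$. Since $L^N\to\eta[h]$, it follows that for each fixed $R$,
\begin{equation}\label{eq:mean-belief}
 \Bigl\|W*\Bigl(\bar\mu-\frac1N\sum_u\xi^R_u\Bigr)\Bigr\|_\infty\longrightarrow0\quad\text{in }L^2(\nu_h).
\end{equation}

\medskip\noindent
\emph{Step 3: Contraction.}
Sample $x\sim\nu_h$ and a uniform directed edge $(u,v)$ of $G_N$. Let $\mathsf a_R$ and $\mathsf b_R$ be the upper limits, as $N\to\infty$, of the $L^2$ norms of $\|m^R_{u\to v}-m\|_1$ and $[\log(\dd\xi^R_v/\dd\mu)]$, respectively. Both sequences are bounded. By \eqref{eq:belief}, \eqref{eq:osc} and \eqref{eq:one-edge},
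\begin{equation}\label{eq:a-recursion}
 \mathsf a_R\le\mathsf b_R+2\epsilon\,\mathsf a_{R-1}.
\end{equation}
By \eqref{eq:cavity}, up to an additive constant,
\[
 \log\frac{\dd\xi^{R+1}_v}{\dd\mu}=W*(\bar\mu-\mu)+\sum_{u\sim v}\bigl(\log K*m^R_{u\to v}-\log K*m\bigr).
\]
Linearize each summand by \eqref{eq:linearize}. Then replace $m^R_{u\to v}-m$ by $\xi^R_u-\mu$, using \eqref{eq:T} and \eqref{eq:belief}. Since $P_{vu}=Q_{vu}+1/N$, the right-hand side becomes
\begin{equation}\label{eq:expansion}
 -W*\sum_uQ_{vu}(\xi^R_u-\mu)+W*\Bigl(\bar\mu-\frac1N\sum_u\xi^R_u\Bigr)+e_v,
\end{equation}
where
\[
 \|e_v\|_\infty\le\epsilon^2\sum_{u\sim v}\bigl(9\|m^R_{u\to v}-m\|_1+2\|m^{R-1}_{v\to u}-m\|_1\bigr).
\]
Put $z_u=\int\Phi\dd(\xi^R_u-\mu)\in\ell^2$, so that $|z_u|\le\sqrt w\,\|\xi^R_u-\mu\|_1$. By \eqref{eq:features}, the first term in \eqref{eq:expansion} has supremum norm at most $\sqrt w\,|\sum_uQ_{vu}z_u|$. Using $\|Q\|\le\sigma$, \eqref{eq:mean-belief} and \eqref{eq:epsilon}, we obtain
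\[
 \mathsf b_{R+1}\le\kappa\,\mathsf b_R+\kappa^2(9\mathsf a_R+2\mathsf a_{R-1}).
\]
Let $\mathsf a,\mathsf b$ be the upper limits as $R\to\infty$. Then \eqref{eq:a-recursion} gives $\mathsf a\le\frac43\mathsf b$, and hence
\[
 \mathsf b\le\Bigl(\frac15+\frac{11}{25}\cdot\frac43\Bigr)\mathsf b=\frac{59}{75}\,\mathsf b .
\]
Thus $\mathsf a=\mathsf b=0$. Consequently, under $\eta[h]$, both messages on a root edge $\{o,v\}$ converge to $m$ in probability as $R\to\infty$. The conditional law of $(x_o,x_v)$ given the marks at distance at least $R$ from this edge is proportional to $K\cdot(m^R_{o\to v}\otimes m^R_{v\to o})$. Taking expectations and letting $R\to\infty$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free-energy}\textup{(ii)}]
First let $\mu$ have a smooth positive density. For $0\le s\le1$ put $K_s=e^{-sW/d}$ and
\[
 \mathcal R_s(\mu):=\min_{\gamma\in\Pi(\mu,\mu)}
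 \Bigl\{s\Bigl(\frac12\int W(x-y)\dd\gamma-\Ww(\mu)\Bigr)+\frac d2\Ent(\gamma\mid\mu\otimes\mu)\Bigr\}.
\]
This entropic transport problem has a unique minimizer $\gamma_s$. Its density with respect to $\mu\otimes\mu$ is $K_s(x-y)a(x)a(y)$ for a positive continuous $a$; see \cite[Section~4]{Nutz}. The two factors can be taken equal by symmetry and uniqueness. The marginal constraint reads $a\cdot K_s*(a\mu)=1$, so $a\in C^4$. Let $m\propto a\mu$ and
\[
 h_s:=\log\frac{\dd m}{\dd\lambda}-(d-1)\log K_s*m-sW*\mu\in\HH .
\]
For the potential $sW$, the measure $m$ is a cavity solution for $h_s$, and $\gamma_m=\gamma_s$. By Lemma~\ref{lem:edge}, under $\nu_{s,h_s}$ we have
\[
 \mu^N\longrightarrow\mu,\qquad
 N^{-1}\mathcal H^Q\longrightarrow e_s:=\frac12\int W(x-y)\dd\gamma_s-\Ww(\mu).
\]
Let $p_s$ denote the function $p$ for the potential $sW$. Jensen's inequality under $\nu_{s,h_s}$ gives
\[
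 p_{s'}(h)\ge p_s(h_s)+\ip{h-h_s}\mu-(s'-s)e_s,\qquad h\in\HH,\quad s'\in[0,1].
\]
Hence $p^*_{s'}(\mu)\le p^*_s(\mu)+(s'-s)e_s$. Using $\gamma_s$ as a competitor gives the same inequality for $\mathcal R_s(\mu)$. Both functions of $s$ are thus concave, with the same bounded supergradient $e_s$ at every point. So both have increment $\int_0^1e_s\dd s$ over $[0,1]$. Since $p_0^*=\Ent(\cdot\mid\lambda)$ and $\mathcal R_0=0$,
\[
 p^*(\mu)=\Ent(\mu\mid\lambda)+\mathcal R_1(\mu).
\]
Adding $\Ww(\mu)$ gives \eqref{eq:bethe}.

For general $\mu$, let $\mu_n\to\mu$ be its convolutions with heat kernels. The functions $p^*$ and $\Ent(\cdot\mid\lambda)$ are convex and rotation invariant, so convolution does not increase them. By lower semicontinuity, their values at $\mu_n$ converge to their values at $\mu$. Convolving both coordinates of an optimal coupling does not increase its relative entropy term, so $\limsup_n\mathcal R_1(\mu_n)\le\mathcal R_1(\mu)$. The reverse bound follows from compactness and joint lower semicontinuity of relative entropy. The identity therefore passes to the limit.
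\end{proof}

\section{Two-sided estimates from a metastable phase}\label{sec:phase}

We return to general graphs satisfying (G1)--(G3). Call $\mu$ \emph{critical} if $\mu=\mu[-W*\mu]$.

\subsection{The landscape}

\begin{lemma}[Segments, minima and depths]\label{lem:landscape}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The linear segment from $\mu$ to $\mu'$ has height at most
$\max\{\F(\mu),\F(\mu')\}+\|W'\|_\infty\Wass(\mu,\mu')$. The same holds for $\F_\infty$.
\item Every local minimum of $\F$ with finite energy is critical.
\item For a strict local-minimum orbit, $0<D^{\le}\le D$. If the orbit is not a global minimum, then $D<\infty$. If no local minimum outside it has energy $f$, then $D^{\le}=D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from convexity of $p^*$, or of the entropy, and from the identity
\[
 \Ww\bigl((1-s)\mu+s\mu'\bigr)=(1-s)\Ww(\mu)+s\Ww(\mu')-s(1-s)\Ww(\mu-\mu').
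\]

For (ii), let $\mu$ be a local minimum and $h=-W*\mu$. Moving from $\mu$ towards $\mu[h]$ and using convexity gives $p^*(\mu[h])-p^*(\mu)\ge\ip h{\mu[h]-\mu}$. This says that $p^*(\mu)\le\ip h\mu-p(h)$. Hence $h$ attains the supremum in \eqref{eq:F}, and $\mu=Dp(h)=\mu[h]$.

For (iii), every path from $\M$ to $\{\F\le f\}\setminus\M$ meets the set $\{\dist(\cdot,\M)=r\}$, for a fixed small $r$. This set is compact, so the minimum of $\F$ on it exceeds $f$. Thus $D^{\le}>0$. Finiteness of $D$ follows from (i). Finally, a point of energy $f$ that is not a local minimum has points of $\mathcal L$ arbitrarily close to it. By (i), a path ending there can be continued into $\mathcal L$ at height arbitrarily close to $f$.
\end{proof}

Fix a strict local-minimum orbit $\M$ and a point $\mu_*\in\M$. Set
\[
 h_*:=-W*\mu_*,\qquad\nu_*:=\nu_{h_*},\qquad\eta_*:=\eta[h_*].
\]
By Lemma~\ref{lem:landscape}, $\mu[h_*]=\mu_*$. Rotating $\mu_*$ rotates all these objects. Let $\mathbb P_*$ denote the law of \eqref{eq:sde} started from $\nu_*$.

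\subsection{Persistence before the threshold}

\begin{lemma}[Confinement below a level]\label{lem:confinement}
Let $f<\ell<\ell'$ and $\delta>0$. For every sufficiently small $r>0$ there is a compact set $\mathcal K\supset\M$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every point of $\mathcal K$ is joined to $\M$ by a path of height less than $\ell'$.
\item If $\F(\mu)\le\ell$ and $\dist(\mu,\mathcal K)\le3r$, then $\mu\in\mathcal K$.
\item $\mathbb P_*\bigl(\dist(\mu^N_s,\mathcal K)\ge2r\text{ for some }s\le e^{N(\ell-f-\delta)}\bigr)\le e^{-cN}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $3r\|W'\|_\infty<\ell'-\ell$. Let $\mathcal K$ be the set of points that can be reached from $\M$ by a finite chain in $\{\F\le\ell\}$ with steps of length at most $3r$. Since the sublevel set is compact, $\mathcal K$ is compact and (b) holds. Property (a) follows from Lemma~\ref{lem:landscape}(i).

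By (b), the minimum of $\F$ on the compact shell $\Sigma:=\{r\le\dist(\cdot,\mathcal K)\le2r\}$ exceeds $\ell$. Hence $\mm(\mu^N\in\Sigma)\le e^{-N\ell}$. Define
\[
 \chi(x):=\min\bigl\{1,\ \bigl(r^{-1}\dist(\mu^N,\mathcal K)-1\bigr)_+\bigr\}.
\]
This function is $r^{-1}N^{-1/2}$-Lipschitz, and its gradient vanishes off $\{\mu^N\in\Sigma\}$. Thus $\int|\nabla\chi|^2\dd\mm\le e^{-N\ell}$.

Let $\mathbb E_{\mm}$ denote integration over the process with initial measure $\mm$. By reversibility, the increments of $\chi(X_s)$ on $[0,t]$ are half the difference of the increments of a forward and a backward martingale. This is the Lyons--Zheng decomposition \cite[Section~5.7]{FOT}. Each martingale has second moment $2t\int|\nabla\chi|^2\dd\mm$, so Doob's inequality gives
\[
 \mathbb E_{\mm}\sup_{s\le t}|\chi(X_s)-\chi(X_0)|^2\le Ct\,e^{-N\ell}.
\]
Apply \eqref{eq:domination} with $h=h_*$ and error $\delta/2$, taking for $F(x)$ the probability of the event in (c) when $X_0=x$. On the domain of integration, $\chi(x)=0$. For $t=e^{N(\ell-f-\delta)}$ the probability in (c) is therefore at most $Ce^{-N\delta/2}+e^{-cN}$.
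\end{proof}

\begin{proposition}[Persistence]\label{prop:persistence}
Let $r_0>0$. If $D^{\le}<\infty$ and $0<\varepsilon<D^{\le}$, then
\[
 \sup_{0\le t\le e^{N(D^{\le}-\varepsilon)}}\mathbb P_*\bigl(\dQ(L^N_t,\eta_*)\ge r_0\bigr)\le e^{-cN}.
\]
If $\M$ is the set of all global minimizers, the same bound holds with the supremum over all $t\ge0$.
\end{proposition}

\begin{proof}
In the first case, apply Lemma~\ref{lem:confinement} with $\ell'=f+D^{\le}$, $\ell=\ell'-\varepsilon/2$ and $\delta=\varepsilon/2$. Let $\mathcal U$ be the closed $2r$-neighborhood of $\mathcal K$. By (c), $\mu^N_t$ remains in $\mathcal U$ on the required horizon, except with exponentially small probability. By (a), (b) and the definition of $D^{\le}$, we have $\F>f$ on $\mathcal U\setminus\M$. In the second case, $\mathcal U=\Pp(\T)$ has both properties.

Let $E:=\{x:\mu^N\in\mathcal U,\ \dQ(L^N,\eta_*)\ge r_0\}$. We claim that
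\begin{equation}\label{eq:static}
 \mm(E)\le e^{-N(f+c_1)}\qquad\text{for some }c_1>0 .
\end{equation}
By \eqref{eq:concentration}, $\nu_h(E)\le e^{-c_0N}$ for every rotation $h$ of $h_*$. Choose a radius $r_1$ for which \eqref{eq:comparison} holds for these fields with $\delta=c_0/2$. Cover $\{\dist(\cdot,\M)\le r_1/2\}$ by finitely many balls of radius $r_1$ centered on $\M$. The part of $E$ lying over each ball has weight at most $e^{-N(f+c_0/2)}$. On the compact set $\mathcal U\cap\{\dist(\cdot,\M)\ge r_1/2\}$ the minimum of $\F$ exceeds $f$, so Theorem~\ref{thm:free-energy}(i) controls the rest of $E$. This proves \eqref{eq:static}.

Since $\mm$ is invariant, \eqref{eq:domination} with error $c_1/2$ gives
\[
 \mathbb P_*(X_t\in E)\le e^{N(f+c_1/2)}\mm(E)+e^{-cN}
\]
for all $t\ge0$. The proposition follows.
\end{proof}

\subsection{Decay after the threshold}

\begin{proposition}[Decay]\label{prop:decay}
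Suppose $D<\infty$. Let $\mathcal C\subset\Pp(\T)$ be closed, with $\F\ge f$ on $\mathcal C$. For every $\varepsilon>0$,
\[
 \sup_{t\ge e^{N(D+\varepsilon)}}\mathbb P_*(\mu^N_t\in\mathcal C)\le e^{-cN}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: A path of fields.}
Choose a path from $\M$ to $\mathcal L$ of height less than $f+D+\varepsilon/4$, and rotate it so that it starts at $\mu_*$. Apply Lemma~\ref{lem:lifting} to it, with $h_0=h_*$ and a small error. Since $h\mapsto\F(\mu[h])$ is continuous, the lifted path can be replaced by a polygonal one with the same endpoints. We obtain a piecewise linear path $(h_s)_{0\le s\le1}$ in $\HH$, independent of $N$, such that
\[
 h_0=h_*,\qquad \max_s\F(\mu[h_s])\le f+D+\varepsilon/2,\qquad f':=\F(\mu[h_1])<f .
\]
Fix $\delta>0$ with $2\delta<\min\{\varepsilon/2,\,f-f'\}$.

\medskip\noindent
\emph{Step 2: Three bounds on the occupation probability.}
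Fix $t\ge e^{N(D+\varepsilon)}$, and set $u(x):=\mathbb P(\mu^N_t\in\mathcal C\mid X_0=x)$. By Theorem~\ref{thm:free-energy}(i), $\mm(\mu^N\in\mathcal C)\le e^{-N(f-\delta)}$. Invariance and the spectral theorem give the first two bounds in
\begin{equation}\label{eq:u}
 \int u\dd\mm\le e^{-N(f-\delta)},\qquad
 \int|\nabla u|^2\dd\mm\le t^{-1}e^{-N(f-\delta)},\qquad
 \|\nabla u\|_\infty\le C .
\end{equation}
The third is the reverse local Poincar\'e inequality \cite[Theorem~4.7.2]{BGL}. It applies with a constant independent of $N$ and $t$, because $0\le u\le1$, $t\ge1$ and $\nabla^2\mathcal H\ge-4\|W''\|_\infty\mathrm{Id}$.

\medskip\noindent
\emph{Step 3: Comparison along the path.}
Apply \eqref{eq:domination} to the compact set $\{h_s\}$ and to $F=|\nabla u|^2$. By \eqref{eq:poincare} and \eqref{eq:u}, uniformly in $s$,
\[
 \Var_{\nu_{h_s}}(u)\le Ce^{N(f+D+\varepsilon/2+\delta)}\,t^{-1}e^{-N(f-\delta)}+Ce^{-cN}\le e^{-c'N}.
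\]
As in \eqref{eq:covariance}, on each linear piece,
\[
 \Bigl|\frac{\dd}{\dd s}\nu_{h_s}(u)\Bigr|
 =\Bigl|\operatorname{Cov}_{\nu_{h_s}}\Bigl(u,\sum_v\partial_sh_s(x_v)\Bigr)\Bigr|\le CNe^{-c'N/2}.
\]
At the end of the path, \eqref{eq:domination} with $F=u$ gives
\[
 \nu_{h_1}(u)\le e^{N(f'+\delta)}e^{-N(f-\delta)}+e^{-cN}.
\]
Integrating in $s$ shows that $\mathbb P_*(\mu^N_t\in\mathcal C)=\nu_{h_0}(u)$ is exponentially small. None of the constants depends on $t$.
\end{proof}

\section{Metastable propagation-of-chaos}\label{sec:poc}

Assume \eqref{eq:initial}, and let $\rho^N_t$ be the law of $X_t$.

\subsection{Entering a phase in relative entropy}

\begin{lemma}[Entrance]\label{lem:entrance}
Let $\bar\mu$ be a limit point of $\mu_t$ as $t\to\infty$, and let $\bar h=-W*\bar\mu$. For every $\delta>0$ there are $T<\infty$ and deterministic times $t_N\in[1,T]$ such that, for all large $N$,
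\[
 \Ent(\rho^N_{t_N}\mid\nu_{\bar h})\le\delta N,\qquad \Wass(\mu_{t_N},\bar\mu)\le\delta .
\]
Moreover, $\bar\mu$ is critical.
\end{lemma}

\begin{proof}
The drift has bounded coordinates. By Girsanov's theorem, $\rho^N_1$ has entropy at most $CN$ relative to the time-one law of the driftless system with the same initial law. That law has density at most $e^{CN}$, and $\pi_N$ has density at least $e^{-CN}$. Hence $\Ent(\rho^N_1\mid\pi_N)\le CN$, and entropy dissipation gives
\begin{equation}\label{eq:dissipation}
 \int_1^\infty I(\rho^N_t\mid\pi_N)\dd t\le CN .
\end{equation}
By \eqref{eq:density},
\[
 \partial_v\log\frac{\dd\nu_{\bar h}}{\dd\pi_N}=W'*(\mu^N-\bar\mu)(x_v).
\]
Proposition~\ref{prop:lsi} therefore yields
\begin{equation}\label{eq:entrance}
 \frac1N\Ent(\rho^N_t\mid\nu_{\bar h})\le\frac CN\,I(\rho^N_t\mid\pi_N)+C\,\mathbb E\,\Wass(\mu^N_t,\bar\mu)^2 .
\end{equation}
Fix $\alpha>0$. The curve $t\mapsto\mu_t$ is uniformly continuous, again because the drift is bounded. So the set of times $t\ge1$ with $\Wass(\mu_t,\bar\mu)\le\alpha$ has infinite Lebesgue measure. Choose a bounded subset of it with measure $\alpha^{-2}$, and average \eqref{eq:entrance} over this subset. By \eqref{eq:dissipation} and Lemma~\ref{lem:finite-time}, the average is at most $C\alpha^2+o(1)$. For small $\alpha$ this provides the times $t_N$.

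Finally, let $\varphi$ be a Lipschitz function on $\T$, and apply \eqref{eq:transport} to $F=\ip{\varphi}{\mu^N}$ and $\rho=\rho^N_{t_N}$. Letting $N\to\infty$ gives $|\ip{\varphi}{\bar\mu-\mu[\bar h]}|\le C(\sqrt\delta+\delta)$. Since $\delta$ is arbitrary, $\bar\mu=\mu[\bar h]$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:window}, \ref{thm:poc} and~\ref{thm:global}}

By \eqref{eq:basin} and compactness, some $\mu_*\in\M$ is a limit point of $\mu_t$. We use the notation of Section~\ref{sec:phase} for this point. Fix $\delta>0$, and take $T$ and $t_N$ from Lemma~\ref{lem:entrance}. The law of the shifted path $X_{t_N+\cdot}$ has entropy at most $\delta N$ relative to $\mathbb P_*$. By the entropy inequality, every path event $E$ satisfies
\begin{equation}\label{eq:transfer}
 \mathbb P_*(E)\le e^{-cN}\quad\Longrightarrow\quad
 \mathbb P(X_{t_N+\cdot}\in E)\le\frac{\delta N+\log2}{cN}.
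\end{equation}
The constants $c$ in Section~\ref{sec:phase} do not depend on this $\delta$.

\begin{proof}[Proof of the estimates before the threshold and of Theorem~\ref{thm:global}]
Let $H_N=e^{N(D^{\le}-\varepsilon)}$, or $H_N=\infty$ in the setting of Theorem~\ref{thm:global}. Fix $r>0$. Proposition~\ref{prop:persistence} and \eqref{eq:transfer} give
\begin{equation}\label{eq:localized}
 \limsup_{N\to\infty}\sup_{T\le t\le H_N}\mathbb P\bigl(\dQ(L^N_t,\eta_*)\ge r\bigr)\le\delta/c,
\end{equation}
with $c$ independent of $\delta$. Since $T\le N$ eventually and $\delta$ is arbitrary, Theorem~\ref{thm:window}(i) follows.

Take $\delta<c$. For each fixed $t\ge T$, the field $L^N_t$ converges in probability to the deterministic limit $\eta_t$. So \eqref{eq:localized} forces $\dQ(\eta_t,\eta_*)\le r$. This proves that $\dQ(\eta_t,\eta_*)\to0$. Using Lemma~\ref{lem:finite-time} on $[0,T]$ and the triangle inequality afterwards, we also obtain
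\[
 \limsup_{N\to\infty}\sup_{0\le t\le H_N}\mathbb E\,\dQ(L^N_t,\eta_t)
 \le2r+\frac\delta c\operatorname{diam}\Pp(\Gg).
\]
Let $\delta\downarrow0$ and then $r\downarrow0$. This proves \eqref{eq:before} and Theorem~\ref{thm:global}.
\end{proof}

\begin{proof}[Proof of the estimates after the threshold]
If $t\ge e^{N(D+\varepsilon)}$ and $N$ is large, then $t-t_N\ge e^{N(D+\varepsilon/2)}$. Apply Proposition~\ref{prop:decay} and \eqref{eq:transfer}, and let $\delta\downarrow0$. For every closed set $\mathcal C$ on which $\F\ge f$, we get
\[
 \sup_{t\ge e^{N(D+\varepsilon)}}\mathbb P(\mu^N_t\in\mathcal C)\longrightarrow0 .
\]
The choice $\mathcal C=\{\dist(\cdot,\mathcal L)\ge r\}$ proves Theorem~\ref{thm:window}(ii).

For \eqref{eq:after}, choose $\delta_0$ so that $\F\ge f$ on $\mathcal C=\{\dist(\cdot,\M)\le2\delta_0\}$. We have shown that $\dist(\mu_t,\M)\to0$. For large $t$, the event in \eqref{eq:after} therefore implies $\mu^N_t\in\mathcal C$.
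\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}\textup{(iii)}]
The upper bound on $\tau^N_r$ follows from part (ii). For the lower bound, apply Lemma~\ref{lem:confinement} with $\ell'=f+D$, $\ell=\ell'-\varepsilon/2$ and margin $\varepsilon/2$. By (a), $\mathcal K$ does not meet $\mathcal L$. By (b), every point of $\mathcal L$ is then at distance more than $3r$ from $\mathcal K$. Thus $\dist(\mu^N_t,\mathcal L)\le r$ implies $\dist(\mu^N_t,\mathcal K)\ge2r$. Since $t_N\le N$ eventually, property (c) and \eqref{eq:transfer} give
\[
 \limsup_{N\to\infty}\mathbb P\bigl(\tau^N_r\le e^{N(D-\varepsilon)}\bigr)\le\delta/c .
\]
Let $\delta\downarrow0$.
\end{proof}

\section{Applications and explicit examples: proofs}\label{sec:app-proofs}

The product coupling and Pinsker's inequality show that
\begin{equation}\label{eq:close}
 \F_\infty-\frac{\beta^2w^2}{4d}\le\F_d\le\F_\infty,
 \qquad
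 \|\gamma-\mu\otimes\mu\|_1\le\frac{2\beta w}d,
\end{equation}
where $\gamma$ is the minimizer in \eqref{eq:bethe}. In both proofs $\sigma=2/\sqrt d$, so \eqref{eq:spectral} holds for large $d$.

\begin{proof}[Proof of Corollary~\ref{cor:persist}]
Take $\beta=1$, and put $f_\infty=\F_\infty(\M_\infty)$ and $e_d=w^2/(4d)$. In this proof, $o(1)$ refers to $d\to\infty$.

\medskip\noindent
\emph{Step 1: A unique nearby critical orbit.}
Let $\mu$ be critical for $\F_d$, and let $m$ be a cavity solution for $-W*\mu$. Lemma~\ref{lem:edge} gives $T(m,m)=\mu$, so $m\propto(K*m)^{d-1}\lambda$. Thus $m=m_\phi$ for a fixed point $\phi$ of the map $\Psi_d$ that sends $\phi$ to $(d-1)\log K*m_\phi$ minus its mean. The function $\phi$ determines $\mu$, has derivative bounded uniformly in $d$, and satisfies $\|\phi+W*\mu\|_\infty=O(1/d)$. Also, $\Psi_d-\Psi_\infty$ and its derivative are $O(1/d)$, uniformly on $C_0(\T)$.

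Let $m_{\phi_*}\in\M_\infty$, and suppose that $\mu$ is close to $\M_\infty$. Rotate $\phi$ so as to minimize its $L^2$ distance to $\phi_*$. Then $\phi-\phi_*$ is small in the supremum norm and orthogonal to $\phi_*'$. Since $D\Psi_\infty(\phi_*)$ is compact, nondegeneracy implies that $\mathrm{Id}-D\Psi_\infty(\phi_*)$ is bounded below on the functions orthogonal to $\phi_*'$. Hence, for large $d$, the map $\mathrm{Id}-\Psi_d$ is injective on a fixed small ball around $\phi_*$ in this affine slice.

We can therefore fix a closed rotation-invariant neighborhood $\mathcal U$ of $\M_\infty$ that contains at most one critical orbit of $\F_d$ for all large $d$. Since $\F_\infty$ has finitely many critical orbits, we may also assume $\F_\infty>f_\infty$ on $\mathcal U\setminus\M_\infty$. By \eqref{eq:close}, the minimizers of $\F_d$ on $\mathcal U$ approach $\M_\infty$ as $d\to\infty$. They are thus local minima, and they are critical by Lemma~\ref{lem:landscape}(ii). So they form a single strict local-minimum orbit $\M_d$. Its energy $f_d$ lies in $[f_\infty-e_d,f_\infty]$.

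\medskip\noindent
\emph{Step 2: The basin.}
Let $S_s$ be the McKean--Vlasov semiflow. Expanding $W'$ in Fourier series shows that, at every configuration, the drift of \eqref{eq:sde} differs from the mean-field drift by at most $\sigma\sqrt N\sum_kk|a_k|$ in Euclidean norm. Couple the two systems synchronously from time $t$, and let $N\to\infty$. This gives
\[
 \Wass(\mu_{t+s},S_s\mu_t)\le C_s\sigma\qquad\text{for all }t\ge0,
\]
with $C_s$ independent of $d$. By \cite[Lemma~7.2]{Ban}, the basin of $\M_\infty$ contains a neighborhood of it, and attraction is uniform on compact subsets of the basin. So there are a closed $r$-neighborhood $\mathcal V\subset\mathcal U$ of $\M_\infty$ and a time $s>0$ such that $S_s$ maps $\mathcal V\cup\{\mu_0\}$ into the $r/2$-neighborhood. For large $d$ we have $C_s\sigma\le r/2$, and then $\mu_{ks}\in\mathcal V$ for every $k\ge1$. Any limit point of this sequence is critical by Lemma~\ref{lem:entrance}. By Step~1 it lies on $\M_d$, which proves \eqref{eq:basin}.

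\medskip\noindent
\emph{Step 3: The depths.}
By definition, $f_\infty+D_\infty$ is the infimum of the $\F_\infty$-heights of paths from $\M_\infty$ to a lower local minimum. The paths in \cite{Ban} lie in the rotation quotient. Lifting a fine mesh and using Lemma~\ref{lem:landscape}(i) shows that paths in $\Pp(\T)$ give the same infimum.

A shortest segment from any point of $\M_d$ to $\M_\infty$ has $\F_\infty$-height $f_\infty+o(1)$. Following it by a nearly optimal path, and using \eqref{eq:close}, gives
\begin{equation}\label{eq:depth-upper}
 f_d+D\le f_\infty+D_\infty
\end{equation}
for large $d$. Here $D$ and $D^{\le}$ are the depths of $\M_d$ for $\F_d$.

Now let $\Gamma$ be any path from $\M_d$ to a point $\mu\notin\M_d$ with $\F_d(\mu)\le f_d$. Then $\mu\notin\mathcal U$ and $\F_\infty(\mu)\le f_\infty+e_d$. By compactness, uniformly in such $\mu$, there is a point $\mu'\notin\mathcal U^\circ$ at distance $o(1)$ from $\mu$ with $\F_\infty(\mu')\le f_\infty$. Consider the points reachable from $\mu'$ by chains in $\{\F_\infty\le f_\infty\}$ whose steps are at most a small fixed length. They form a compact set disjoint from $\M_\infty$. A minimizer of $\F_\infty$ on this set is a local minimum of $\F_\infty$. Since the minimum energies are distinct, its energy is less than $f_\infty$.

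By Lemma~\ref{lem:landscape}(i), $\Gamma$ thus extends at both ends to a path from $\M_\infty$ to a lower minimum, and the added pieces have $\F_\infty$-height at most $f_\infty+D_\infty/2$. It follows that
\[
 \sup_\Gamma\F_d\ge\sup_\Gamma\F_\infty-e_d\ge f_\infty+D_\infty-e_d .
\]
For large $d$, appending the final piece does not increase the $\F_d$-height of $\Gamma$, and it leads to a point where $\F_d<f_d$. Hence $D^{\le}=D$ and $f_d+D\ge f_\infty+D_\infty-e_d$. Together with \eqref{eq:depth-upper} and $f_d\in[f_\infty-e_d,f_\infty]$, this gives $|D-D_\infty|\le e_d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
We restore $\beta$ and write $G_\beta:=\F_d-\F_d(\lambda)$. All constants are uniform over $\beta\in J$ and large $d$. With i.i.d.\ uniform initial positions, $\eta_t$ is rotation invariant. Hence $\mu_t=\lambda$ for all $t$, and \eqref{eq:basin} holds.

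Let $K=e^{-\beta W/d}$ and $k_0=\int K\dd\lambda$. By the Gibbs variational principle, the minimum in \eqref{eq:bethe} is at least $-d\log\iint K(x-y)\,\mu(\dd x)\mu(\dd y)$, with equality when $\mu=\lambda$. Using $\log(1+z)\le z$, we obtain
\[
 G_\beta(\mu)\ge\Ent(\mu\mid\lambda)-\frac d{2k_0}\iint\bigl(K(x-y)-1\bigr)(\mu-\lambda)(\dd x)(\mu-\lambda)(\dd y).
\]
Since $-d(K-1)/k_0=\beta W+O(1/d)$ uniformly on $\T$, Pinsker's inequality gives
\begin{equation}\label{eq:G-lower}
 G_\beta(\mu)\ge(1-C/d)\Ent(\mu\mid\lambda)+\beta\Ww(\mu).
\end{equation}
Fix $\bar\beta\in(\max J,\beta_*)$. Below $\beta_*$, the measure $\lambda$ is a local minimum of the McKean--Vlasov free energy. This is shown, without any finiteness assumption, in the proof of \cite[Proposition~3.2]{Ban}. So $\Ent(\cdot\mid\lambda)+\bar\beta\Ww\ge0$ on a neighborhood $\mathcal U$ of $\lambda$. On $\mathcal U$, \eqref{eq:G-lower} gives
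\[
 G_\beta\ge(1-C/d-\beta/\bar\beta)\Ent(\cdot\mid\lambda).
\]
Thus $\lambda$ is a strict local minimum for large $d$. It is not a global minimum, by \eqref{eq:close} and $\min J>\beta_c$.

It remains to compare the two depths. Let $\beta<\beta'$ in $J$. Use the optimal coupling at each of these values as a competitor at the other. By \eqref{eq:close} and $\Ww(\lambda)=0$,
\begin{equation}\label{eq:G-monotone}
 G_{\beta'}(\mu)\le G_\beta(\mu)+(\beta'-\beta)\bigl(\Ww(\mu)+C/d\bigr).
\end{equation}
Suppose $\mu\ne\lambda$ and $G_\beta(\mu)\le0$. Then $\mu\notin\mathcal U$, so its entropy is bounded away from zero. By \eqref{eq:G-lower}, $\Ww(\mu)\le-c$. For large $d$, \eqref{eq:G-monotone} then gives $G_{\beta'}(\mu)<0$. Every path admissible for $D^{\le}(\beta)$ is therefore admissible for $D(\beta')$, and \eqref{eq:G-monotone} yields
\[
 D(\beta')\le D^{\le}(\beta)+C_1(\beta'-\beta)
\]
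for a constant $C_1$. Consequently the open intervals $\bigl(D^{\le}(\beta)-C_1\beta,\ D(\beta)-C_1\beta\bigr)$, $\beta\in J$, are pairwise disjoint. Only countably many of them can be nonempty.
\end{proof}

\end{document}
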